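\documentclass[preprint,12pt,authoryear]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\pconv}{\xrightarrow{P}}
\newcommand{\wconv}{\Rightarrow}
\newcommand{\Cov}{\operatorname{Cov}}

\journal{}

\begin{document}

\begin{frontmatter}

\title{A short proof of asymptotic normality for the estimation of state-dependent jump activity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mies (2021) showed that the state-dependent jump activity index of an ergodic jump diffusion has an asymptotically normal kernel estimator.
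His proof rests on bounds for the squared Markov generator in weighted uniform norms.
We prove the theorem without these bounds.
The process is stopped near its starting point and its coefficients are frozen there.
Both operations cause errors which the rate conditions of the theorem already tolerate, and they require only local Lipschitz continuity of the characteristics.
We also give a direct proof of the required consistency of the kernel density estimator, and correct a sign, a normalization and a boundary case in the published statement.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The jump activity index of a semimartingale describes how fast its jumps accumulate as their size tends to zero.
For a Markov process, this index may vary with the state, and its estimation becomes a problem of nonparametric regression.
We consider the scalar model
\begin{align*}
	dX_t &= \mu(X_t)\,dt+\sigma(X_t)\,dB_t
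	+\int_{|c(X_{t-},z)|\le 1}c(X_{t-},z)\,\big(N(dz,dt)-\nu(dz)dt\big)\\
	&\qquad+\int_{|c(X_{t-},z)|> 1}c(X_{t-},z)\,N(dz,dt),
\end{align*}
driven by a Brownian motion $B$ and a Poisson random measure $N$ of intensity $\nu(dz)dt$.
As in \citet[Sections 1 and 2]{mies}, the solution is taken to exist and to be a homogeneous Markov process whose transition operators preserve bounded continuous functions.
Since its paths are right-continuous, it is strong Markov.
The jumps are described by a density.
\begin{itemize}
	\item[\textbf{(J1)}] For each $y\in\R$, the image of $\nu$ under $c(y,\cdot)$ has an even Lebesgue density $\rho(y,\cdot)$.
\end{itemize}
The process is observed at the times $t_i=ih$, $i=1,\dots,n+1$, where $h\to0$ and $T=nh\to\infty$.
Suppose that $\rho(y,z)$ behaves like $r(y)|z|^{-1-\alpha(y)}$ for small $z$.
The main result of \cite{mies}, Theorem 4.3 there, is a joint central limit theorem for estimators of $\alpha(x)$ and $r(x)$ at a given point $x$.
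These are built from kernel averages of the transformed increments $f(u(X_{t_{i+1}}-X_{t_i}))$, with $u\to\infty$.
We give a simpler proof of this result, which is Theorem \ref{thm:main} below.

The principal task is to find the conditional mean of one transformed increment.
In the original proof, the transition semigroup is expanded to second order.
The remainder is of order $h^2u^4$, provided that the square of the generator can be controlled on the whole line.
This requires a scale of weighted norms, a convolution inequality for them, and weighted bounds on two derivatives of the jump operator and of the full generator \citep[Lemmas 6.1 and 6.2, Corollary 6.3, Theorem 2.2]{mies}.

Our observation is that an additional error of order $h$ costs nothing, because the large jumps already cause a bias of this size.
We may therefore stop the process at distance one from its starting point, which gives an error $\cO(h)$ and removes all questions of growth.
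We may also freeze the coefficients at the starting point, which gives an error of order
\begin{align}
	h^{3/2}u^2\le \tfrac12\,(h+h^2u^4).\label{eqn:amgm}
\end{align}
What remains is an operator with constant coefficients.
It commutes with differentiation, so the bound needed to iterate Dynkin's formula is immediate.

\subsection*{Related work}

Ratio estimators of a constant activity index go back to \cite{aj}, and smooth test functions were used by \cite{jing}.
For Markov processes, \cite{ueltz} estimates $\rho(x,z)$ at fixed $z\ne0$.
The estimators studied here and their limit theorem are due to \cite{mies}, whose proof is the only one we know of.
We keep its statistical outline, which consists of stable scaling, a martingale central limit theorem and the delta method.
The results of that paper on drift and volatility are not treated here.

Our tools are classical.
Iterated Dynkin formulas are used by \cite{fh} for L\'evy processes and by \cite{fl} for state-dependent jumps.
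Freezing of coefficients is standard for stable-like processes \citep{bass,kks}, and exit time bounds such as \eqref{eqn:disp} below are surveyed by \cite{ks}.
Our contribution is to combine stopping and freezing with \eqref{eqn:amgm}, so that the generator bounds are no longer needed.

For the consistency of the kernel density estimator, \cite{mies} quotes a lemma which \cite{lq} state for equations driven by a stable process.
We prove this step for the present model.
The argument uses the familiar device of regularizing a law by a single jump, see e.g.\ \cite{ps}.

\subsection*{Outline}

Section \ref{sec:moments} presents the expansion which replaces the generator bounds, and section \ref{sec:stable} specializes it to stable-like jumps.
The estimators and the main theorem are given in section \ref{sec:estimation}.
Section \ref{sec:proofs} contains the proofs.

\subsection*{Notation}

The point $x$ is fixed throughout.
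We write $P_y,E_y$ for the process started at $y$, and $P,E$ for the stationary process.
The space $\cC_b^k$ consists of those $\phi\in\cC^k(\R)$ for which $\|\phi\|_{(k)}=\max_{0\le j\le k}\|\phi^{(j)}\|_\infty$ is finite, and $\phi_u(z)=\phi(uz)$.
The letter $C$ denotes positive constants which may change between occurrences.
They may depend on the model, on $x$ and on fixed design parameters, but not on $n$, on time or on the starting point.
Convergence in probability and in distribution are written $\pconv$ and $\wconv$.

\section{Conditional moments with frozen coefficients}\label{sec:moments}

Freezing the characteristics of $X$ at a state $y$ gives the operator
\begin{align*}
	\cL_y\phi(w)&=\mu(y)\phi'(w)+\frac{\sigma^2(y)}2\phi''(w)\\
	&\qquad+\int\big[\phi(w+z)-\phi(w)-\phi'(w)z\ind_{|z|\le1}\big]\rho(y,z)\,dz .
\end{align*}
To compare these operators for nearby states, a local Lipschitz condition suffices.
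\begin{itemize}
	\item[\textbf{(L)}] We have $\int(1\wedge z^2)\rho(x,z)\,dz<\infty$, and for $y,y'\in[x-2,x+2]$,
	\begin{align*}
		|\mu(y)-\mu(y')|+|\sigma^2(y)-\sigma^2(y')|&\le C|y-y'|,\\
		\int(1\wedge z^2)\,|\rho(y,z)-\rho(y',z)|\,dz&\le C|y-y'|.
	\end{align*}
\end{itemize}

\begin{proposition}\label{prop:freeze}
	Under (J1) and (L), there is a constant $C$ such that for all $\phi\in\cC^4_b$, $|y-x|\le1$ and $h>0$,
	\begin{align*}
		\big|E_y\phi(X_h-y)-\phi(0)-h\cL_y\phi(0)\big|
		\le C\big(h\|\phi\|_\infty+h^{3/2}\|\phi\|_{(2)}+h^2\|\phi\|_{(4)}\big).
	\end{align*}
\end{proposition}

For a fixed $\phi$, the error is as large as the term $h\cL_y\phi(0)$.
The bound becomes useful for $\phi=f_u$, since $\cL_yf_u(0)$ grows with $u$ while $\|f_u\|_\infty$ does not.

\section{Stable-like jumps}\label{sec:stable}

From now on, we assume (J1) and the following conditions of \cite{mies}.
\begin{itemize}
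	\item[\textbf{(D)}] The drift $\mu\in\cC^2$ grows at most linearly, and $\mu',\mu''$ grow at most polynomially.
	\item[\textbf{(V)}] The function $\sigma^2\in\cC^2$ is bounded, and its first two derivatives grow at most polynomially.
	\item[\textbf{(SL1)}] There are functions $0<\delta(y)\le\alpha(y)<2$ and $r(y)$, a function $g(y,z)\ge-1$ even in $z$, and $\tau>1$, such that for all $y$ and $k=0,1,2$,
	\begin{gather*}
		\rho(y,z)=\frac{r(y)(1+g(y,z))}{|z|^{1+\alpha(y)}},\quad |\partial_y^kg(y,z)|\le C|z|^{\delta(y)},\qquad 0<|z|\le1,\\
		|\partial_y^k\rho(y,z)|\le C|z|^{-1-\tau},\qquad |z|>1.
	\end{gather*}
	\item[\textbf{(SL2)}] We have $r,\alpha\in\cC^2_b$, $\|\alpha\|_\infty<2$ and $\delta\in\cC^1$.
\end{itemize}
These conditions imply (L), because $\rho(y,z)$ and $|\partial_y\rho(y,z)|$ are at most $C|z|^{-1-\|\alpha\|_\infty}(1+|\log|z||)$ for $|z|\le1$.

Our class of test functions is larger than the original one, as the derivatives need not decay.
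\begin{itemize}
	\item[\textbf{(F)}] $f\in\cC^4_b$ and $f(0)=f'(0)=f''(0)=0$.
\end{itemize}
This class is closed under linear combinations, products and rescaling.
For $\beta\in(0,2)$, put
\begin{align*}
	f^{[\beta]}=\int f(z)|z|^{-1-\beta}\,dz,\qquad\text{so that}\qquad (f_u)^{[\beta]}=u^\beta f^{[\beta]}.
\end{align*}
This is the quantity $f^{[\beta]}(0)$ of \cite{mies}.
Since $|f(z)|\le C(1\wedge z^2)$, it is continuously differentiable in $\beta$ by dominated convergence.
Given sequences $h=h_n$, $u=u_n$ and $b=b_n$, we collect all bias terms in
\begin{align*}
	\varepsilon_n=hu^{4-\alpha(x)}+b\log u+
	\begin{cases}
		u^{-\delta(x)},&\delta(x)<\alpha(x),\\
		u^{-\delta(x)}\log u,&\delta(x)=\alpha(x).
	\end{cases}
\end{align*}

\begin{proposition}\label{prop:scaling}
	Let $f$ satisfy (F), and let $u\to\infty$ and $b\log u\to0$. Then, uniformly in $|y-x|\le b$,
	\begin{align*}
		E_yf_u(X_h-y)=hu^{\alpha(x)}\big(r(x)f^{[\alpha(x)]}+\cO(\varepsilon_n)\big).
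	\end{align*}
\end{proposition}

\section{Jump activity estimation}\label{sec:estimation}

Let $v_n=\sqrt{Tbu^{\alpha(x)}}$.
The conditions on the kernel, the dependence and the tuning parameters are as follows.
\begin{itemize}
	\item[\textbf{(K1)}] $G$ is a bounded probability density which vanishes outside $[-1,1]$.
	\item[\textbf{(K2)}] $X$ is stationary with marginal density $m$, and $X_0$ is independent of $(B,N)$. The strong mixing coefficient of $X$ at lag $t$ is at most $Ce^{-\kappa t}$, for some $\kappa>0$.
	\item[\textbf{(K3)}] $h\to0$, $b\to0$, $u\to\infty$, $Tb\to\infty$, and $\psi_n\varepsilon_n\to0$ for a sequence $\psi_n\to\infty$ with $\psi_n\le v_n$.
\end{itemize}
The asymptotic variance has $r(x)m(x)$ in its denominator, and (K2) determines $m$ only almost everywhere.
To give the variance a meaning, we assume that $r(x)>0$, $m(x)>0$, and that $x$ is a Lebesgue point of $m$, i.e.\ $\int_{-1}^1|m(x+bz)-m(x)|\,dz\to0$ as $b\to0$.
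The last property holds at almost every point, and at every point of continuity.

\begin{lemma}\label{lem:kde}
	Assume (K2), and let $K\ge0$ be bounded, measurable and zero outside $[-1,1]$. If $h\to0$, $b\to0$ and $Tb\to\infty$, then
	\begin{align*}
		\frac1{nb}\sum_{i=1}^nK\Big(\frac{X_{t_i}-x}b\Big)\pconv m(x)\int K(z)\,dz.
	\end{align*}
\end{lemma}

Write $\Delta_i=X_{t_{i+1}}-X_{t_i}$ and $G_i=G((X_{t_i}-x)/b)$, and define
\begin{align*}
	\hat m_n=\frac1{nb}\sum_{i=1}^nG_i,\qquad
	\hat R_n(f)=\frac{\sum_{i=1}^nG_i\,f(u\Delta_i)}{hu^{\alpha(x)}\sum_{i=1}^nG_i}.
\end{align*}
For $\gamma>0$, $\gamma\ne1$, the estimators of $\alpha(x)$ and $r(x)$ are
\begin{align*}
	\hat\alpha_n=\frac1{\log\gamma}\log\frac{\hat R_n(f_\gamma)}{\hat R_n(f)},\qquad
	\hat R_n^*=u^{\alpha(x)-\hat\alpha_n}\,\frac{\hat R_n(f)}{f^{[\hat\alpha_n]}}.
\end{align*}
The unknown factor $u^{\alpha(x)}$ cancels in both.
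The proof will show that they are well defined with probability tending to one, and they may be given any value otherwise.

\begin{theorem}\label{thm:main}
	Assume (J1), (D), (V), (SL1), (SL2) and (K1)--(K3), and let $f$ satisfy (F) with $f^{[\alpha(x)]}\ne0$.
	\begin{itemize}
		\item[(i)] If $\psi_n=v_n$, then
		\begin{align*}
			v_n\Big(\hat\alpha_n-\alpha(x),\ \frac{\hat R^*_n-r(x)}{r(x)\log u}\Big)\wconv(W,-W),
		\end{align*}
		where $W$ is centered Gaussian with variance
		\begin{align*}
			s_\gamma^2(x)=\frac{\int G^2(z)\,dz}{r(x)m(x)(f^{[\alpha(x)]}\log\gamma)^2}
			\int\frac{(f(z)-\gamma^{-\alpha(x)}f(\gamma z))^2}{|z|^{1+\alpha(x)}}\,dz.
		\end{align*}
		\item[(ii)] If $\psi_n=o(v_n)$, then $\psi_n(\hat\alpha_n-\alpha(x))\pconv0$. If also $\psi_n\ge\log u$, then $\psi_n(\hat R_n^*-r(x))/\log u\pconv0$.
	\end{itemize}
\end{theorem}

This is Theorem 4.3 of \cite{mies}, with its implicit nondegeneracy conditions spelled out and with three corrections.
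First, the printed definition of $\hat R_n^*$ omits the division by $\hat m_n$, which its proof uses.
Second, the printed limit is $(W,W)$, because the factor $u^{\alpha(x)-\hat\alpha_n}$ is inverted in the last step of that proof. The marginal limits are unaffected.
Third, the printed condition (K3) has no logarithm in the boundary case $\delta(x)=\alpha(x)$.
There, the constant in the original moment bound is infinite, and Example \ref{ex:boundary} shows that the theorem is false without the logarithm.
For $\delta(x)<\alpha(x)$, our (K3) is exactly the original condition.

The proof uses only (L), the Lipschitz continuity of $r,\alpha,\delta$ near $x$, and the form of $\rho$ in (SL1) with the bound on $g$ itself.
Given (K2), one may thus drop the growth conditions, the second derivatives of the coefficients, the symmetry of $g$ and the moment condition $\tau>1$.

\section{Proofs}\label{sec:proofs}

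Besides It\^o's formula and the compensation formula for jumps, we use two textbook facts \citep[Theorem A.5 and Corollary 3.1]{hh}.
The first is that $|\Cov(\xi,\xi')|$ is at most $4\|\xi\|_\infty\|\xi'\|_\infty$ times the strong mixing coefficient between $\sigma(\xi)$ and $\sigma(\xi')$.
The second is the martingale central limit theorem: if the entries of a martingale difference array are bounded by constants tending to zero, and the row sums of their conditional variances converge in probability to a constant $s^2$, then the row sums converge in distribution to $\mathcal N(0,s^2)$.
We abbreviate $a=\alpha(x)$.

\subsection{Conditional moments}

\begin{proof}[Proof of Proposition \ref{prop:freeze}]
	Let $\varphi\in\cC_b^2$. The bracket in the definition of $\cL_y\varphi$ is bounded by $2\|\varphi\|_{(2)}(1\wedge z^2)$. Hence (L) gives, for $y,y'\in[x-2,x+2]$,
	\begin{align}
		\|\cL_y\varphi\|_\infty\le C\|\varphi\|_{(2)},\qquad
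		\|\cL_{y'}\varphi-\cL_{y}\varphi\|_\infty\le C|y'-y|\,\|\varphi\|_{(2)}.\label{eqn:L}
	\end{align}
	Fix $|y-x|\le1$, and let $\zeta=\inf\{s:|X_s-y|>1\}$ and $Z_s=X_{s\wedge\zeta}-y$. It\^o's formula yields
	\begin{align}
		E_y\varphi(Z_t)-\varphi(0)=\int_0^tE_y\big[\ind_{s<\zeta}\,\cL_{X_s}\varphi(Z_s)\big]\,ds,\label{eqn:dynkin}
	\end{align}
	since the local martingale in that formula is bounded on $[0,t]$ by \eqref{eqn:L}. In particular,
	\begin{align*}
		|E_y\varphi(Z_s)-\varphi(0)|\le Cs\|\varphi\|_{(2)}.
	\end{align*}
	We apply this inequality twice. The choice $\varphi(w)=w^2/(1+w^2)$ gives
	\begin{align}
		E_y(1\wedge Z_s^2)\le Cs.\label{eqn:disp}
	\end{align}
	As $\cL_y$ commutes with differentiation, \eqref{eqn:L} shows that $\|\cL_y\phi\|_{(2)}\le C\|\phi\|_{(4)}$. The choice $\varphi=\cL_y\phi$ therefore gives
	\begin{align}
		|E_y\cL_y\phi(Z_s)-\cL_y\phi(0)|\le Cs\|\phi\|_{(4)}.\label{eqn:frozen}
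	\end{align}
	Moreover, $|Z_s|\ge1$ on $\{s\ge\zeta\}$, so that by \eqref{eqn:L} and \eqref{eqn:disp},
	\begin{align}
		E_y\big|\ind_{s<\zeta}\,\cL_{X_s}\phi(Z_s)-\cL_y\phi(Z_s)\big|
		\le C\|\phi\|_{(2)}E_y(1\wedge|Z_s|)\le C\sqrt s\,\|\phi\|_{(2)}.\label{eqn:thaw}
	\end{align}
	Now insert \eqref{eqn:frozen} and \eqref{eqn:thaw} into \eqref{eqn:dynkin}, with $\varphi=\phi$ and $t=h$.
	It remains to replace $Z_h$ by $X_h-y$. This costs at most $2\|\phi\|_\infty P_y(\zeta\le h)\le Ch\|\phi\|_\infty$, again by \eqref{eqn:disp}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:scaling}]
	By Proposition \ref{prop:freeze}, (F) and \eqref{eqn:amgm},
	\begin{align}
		\frac1hE_yf_u(X_h-y)=\int f(uz)\rho(y,z)\,dz+\cO(1+hu^4).\label{eqn:mean}
	\end{align}
	If $\rho(y,z)$ is replaced by $r(y)|z|^{-1-\alpha(y)}$, the integral becomes
	\begin{align*}
		u^{\alpha(y)}r(y)f^{[\alpha(y)]}=u^a\big(r(x)f^{[a]}+\cO(b\log u)\big),
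	\end{align*}
	because $r$, $\alpha$ and $\beta\mapsto f^{[\beta]}$ are locally Lipschitz.
	The error of this replacement on $|z|>1$ is $\cO(1)$.
	With $p=\alpha(y)-\delta(y)\in[0,\|\alpha\|_\infty]$, the error on $|z|\le1$ is at most
	\begin{align*}
		C\int_0^1(1\wedge u^2z^2)z^{-1-p}\,dz=Cu^{p}\int_0^u(1\wedge z^2)z^{-1-p}\,dz.
	\end{align*}
	Here $p=a-\delta(x)+\cO(b)$, so that $u^p\le Cu^{a-\delta(x)}$.
	The last integral is $\cO(1)$ if $\delta(x)<a$, and $\cO(\log u)$ in any case.
	Since $1\le u^{a-\delta(x)}$, all errors are $\cO(u^a\varepsilon_n)$.
\end{proof}

\subsection{Density estimation}

Let $I=[x-b,x+b]$, and note that $P(X_0\in I)\le Cb$ at a Lebesgue point.
Mixing alone would prove Lemma \ref{lem:kde} if $Tb/\log(1/b)\to\infty$.
The only purpose of the next lemma is to remove this logarithm.
It holds because a process started in $I$ soon makes a jump which spreads its law on a scale much larger than $b$.

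\begin{lemma}\label{lem:return}
	Assume (K2), and let $\theta=a/32$. For all small $b$, all $y\in I$ and all $t\ge1$, we have $P_y(X_t\in I)\le Cb^\theta$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:return}]
	Let $U=[x-\ell,x+\ell]$ and $U'=[x+2\ell,x+3\ell]$.
	As $m(x)>0$ and $r(x)>0$, we can fix $\ell\in(0,1/4]$ so small that $P(X_0\in U')>0$ and
	\begin{align}
		C^{-1}|z|^{-1-a/2}\le\rho(y',z)\le C|z|^{-3},\qquad |y'-x|\le4\ell,\quad 0<|z|\le4\ell.\label{eqn:two-sided}
	\end{align}
	For a Borel set $D\subset\R\times U$ at positive distance from the diagonal, let $J_D$ count the times $s\in(0,1]$ with $(X_{s-},X_s)\in D$.
	The strong Markov property at these times and the compensation formula give, for every starting point $y$,
	\begin{align}
		E_y[J_D\ind_{X_t\in I}]=E_y\int_0^1\!\!\int_U\ind_D(X_s,w)\,\rho(X_s,w-X_s)\,P_w(X_{t-s}\in I)\,dw\,ds.\label{eqn:comp}
	\end{align}
	First take $D=U'\times U$, and integrate \eqref{eqn:comp} against $m(y)\,dy$.
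	These jumps have bounded intensity, so $EJ_D^2\le C$.
	Stationarity, \eqref{eqn:two-sided} and the Cauchy--Schwarz inequality yield
	\begin{align}
		\int_0^1\!\!\int_UP_w(X_{t-s}\in I)\,dw\,ds\le C\,E[J_D\ind_{X_t\in I}]\le C\sqrt b.\label{eqn:spread}
	\end{align}

	Next let $y\in I$, $\eta=b^{1/8}\le\ell/4$ and $D=\{(y',w)\in U^2:|w-y'|\ge\eta\}$.
	While $|X_s-y|\le\ell/4$, every jump with size in $[\eta,2\eta]$ is counted, so the intensity of the counted jumps is at least $\lambda=C^{-1}\eta^{-a/2}$.
	Also $P_y(|X_s-y|>\ell/4)\le P_y(|Z_s|>\ell/4)\le Cs$ by \eqref{eqn:disp}.
	If $S$ is the time of the first counted jump, the compensation formula thus gives, for $q\le1$,
	\begin{align*}
		1\ge P_y(S\le q)\ge\lambda\int_0^qP_y\big(S>s,\,|X_s-y|\le\tfrac\ell4\big)\,ds\ge\lambda q\big(P_y(J_D=0)-Cq\big).
	\end{align*}
	The choice $q=\lambda^{-1/2}$ shows that $P_y(J_D=0)\le C\lambda^{-1/2}\le Cb^\theta$.
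	On the other hand, \eqref{eqn:two-sided}--\eqref{eqn:spread} give $P_y(J_D\ge1,X_t\in I)\le C\eta^{-3}\sqrt b=Cb^{1/8}$.
	Adding these two bounds proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:kde}]
	The expectation is $\int K(z)m(x+bz)\,dz$, which converges to the stated limit.
	Let $\Gamma(t)$ be the covariance of $K((X_0-x)/b)$ and $K((X_t-x)/b)$.
	Then $|\Gamma(t)|\le Cb$ for all $t$, and for $t\ge1$, Lemma \ref{lem:return} and mixing give
	\begin{align*}
		|\Gamma(t)|\le C\big(b^{1+\theta}\wedge e^{-\kappa t}\big)\le Cb\,e^{-\kappa\theta t/(1+\theta)}.
	\end{align*}
	Hence the variance is at most $2(nb^2)^{-1}\sum_{k\ge0}|\Gamma(kh)|\le C/(Tb)\to0$.
\end{proof}

\subsection{Asymptotic normality}

\begin{proof}[Proof of Theorem \ref{thm:main}]
	Let $\phi$ satisfy (F), let $\F_i=\sigma(X_s:s\le t_i)$, and consider the martingale sum
	\begin{align*}
		M_n(\phi)=\frac1{v_n}\sum_{i=1}^nG_i\big(\phi(u\Delta_i)-E[\phi(u\Delta_i)\,|\,\F_i]\big).
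	\end{align*}
	Its terms are bounded by $C/v_n\to0$.
	Since $G_i=0$ unless $|X_{t_i}-x|\le b$, we may apply Proposition \ref{prop:scaling} to $\phi$ and $\phi^2$.
	The conditional variances therefore add up to
	\begin{align*}
		\big(r(x)(\phi^2)^{[a]}+\cO(\varepsilon_n+hu^a)\big)\,\frac1{nb}\sum_{i=1}^nG_i^2,
	\end{align*}
	where $hu^a\le hu^{4-a}\le\varepsilon_n\to0$.
	By Lemma \ref{lem:kde} for $K=G^2$ and $K=G$, and the martingale central limit theorem,
	\begin{align}
		\frac{M_n(\phi)}{\hat m_n}\wconv\mathcal N\Big(0,\ \frac{r(x)}{m(x)}(\phi^2)^{[a]}\int G^2(z)\,dz\Big).\label{eqn:mclt}
	\end{align}
	Proposition \ref{prop:scaling} also shows that, on $\{\hat m_n>0\}$,
	\begin{align}
		\hat R_n(\phi)=r(x)\phi^{[a]}+\cO(\varepsilon_n)+\frac{M_n(\phi)}{v_n\hat m_n}.\label{eqn:decomp}
	\end{align}
	In particular, $\hat R_n(f)=r(x)f^{[a]}+\cO_P(1/\psi_n)$.

	Now take $\phi=f-\gamma^{-a}f_\gamma$. Then $\phi^{[a]}=0$, so $\hat R_n(\phi)\pconv0$, and by linearity
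	\begin{align}
		\hat\alpha_n-a=\frac1{\log\gamma}\log\Big(1-\frac{\hat R_n(\phi)}{\hat R_n(f)}\Big)
		=-\frac{1+o_P(1)}{r(x)f^{[a]}\log\gamma}\,\hat R_n(\phi).\label{eqn:alpha}
	\end{align}
	As $\psi_n\varepsilon_n\to0$, it follows from \eqref{eqn:mclt}--\eqref{eqn:alpha} that $\psi_n(\hat\alpha_n-a)$ converges in distribution to $W$ in case (i), and to zero in case (ii).

	In both cases $f^{[\hat\alpha_n]}=f^{[a]}+\cO_P(1/\psi_n)$, and thus
	\begin{align*}
		\log\frac{\hat R_n^*}{r(x)}=-(\hat\alpha_n-a)\log u+\cO_P(1/\psi_n).
	\end{align*}
	The right side is $o_P(1)$ in case (i), because $\log u=o(v_n)$, and in case (ii) if $\psi_n\ge\log u$.
	Exponentiating, we obtain
	\begin{align*}
		\psi_n\,\frac{\hat R_n^*-r(x)}{r(x)\log u}=-\psi_n(\hat\alpha_n-a)+o_P(1),
	\end{align*}
	which gives the remaining assertions.
\end{proof}

The proof is complete. We close with the example which justifies our form of (K3) in the boundary case.

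\begin{example}\label{ex:boundary}
	Let $X$ be the L\'evy-driven Ornstein--Uhlenbeck process with $\mu(y)=-y$, $\sigma=1$ and $\rho(y,z)=z^{-2}(1+|z|)\ind_{|z|\le1}$, so that $\alpha=\delta=r=1$.
	It satisfies (K2) by \cite{masuda}, and $m$ is continuous and positive, being a convolution with a Gaussian density.
	Take a smooth $f\ge0$ which vanishes near zero and equals one outside $[-1,1]$. Then
	\begin{align*}
		\int f(uz)\rho(y,z)\,dz=uf^{[1]}+2\log u+\cO(1).
	\end{align*}
	Define $u\to\infty$ by $n=u^7/\log u$, and let $h=u^{-4}$ and $b=u^{-2}$.
	Then $Tb\to\infty$, $v_n=u/\sqrt{\log u}$ and $v_n(hu^3+b\log u+u^{-1})\to0$, so the printed form of (K3) holds with $\psi_n=v_n$.
	But by \eqref{eqn:mean}, the bias term in \eqref{eqn:decomp} for $\phi=f-\gamma^{-1}f_\gamma$ equals $u^{-1}(2(1-\gamma^{-1})\log u+\cO(1))$.
	Since \eqref{eqn:mclt} and \eqref{eqn:alpha} remain valid, $v_n|\hat\alpha_n-1|\to\infty$ in probability.
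\end{example}

\begin{thebibliography}{}

\bibitem[A{\"\i}t-Sahalia and Jacod(2009)]{aj}
A{\"\i}t-Sahalia, Y. and Jacod, J. (2009).
Estimating the degree of activity of jumps in high frequency data.
{\em The Annals of Statistics}, 37(5A):2202--2244.

\bibitem[Bass(1988)]{bass}
Bass, R.~F. (1988).
Uniqueness in law for pure jump Markov processes.
{\em Probability Theory and Related Fields}, 79(2):271--287.

\bibitem[Figueroa-L\'opez and Houdr\'e(2008)]{fh}
Figueroa-L\'opez, J.~E. and Houdr\'e, C. (2008).
Small-time expansions for the transition distributions of L\'evy processes.
arXiv:0809.0849.

\bibitem[Figueroa-L\'opez and Luo(2015)]{fl}
Figueroa-L\'opez, J.~E. and Luo, Y. (2015).
Small-time expansions for state-dependent local jump-diffusion models with infinite jump activity.
arXiv:1505.04459.

\bibitem[Hall and Heyde(1980)]{hh}
Hall, P. and Heyde, C.~C. (1980).
{\em Martingale Limit Theory and Its Application}.
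Academic Press, New York.

\bibitem[Jing et~al.(2012)]{jing}
Jing, B.-Y., Kong, X.-B., Liu, Z., and Mykland, P. (2012).
On the jump activity index for semimartingales.
{\em Journal of Econometrics}, 166(2):213--223.

\bibitem[Knopova et~al.(2020)]{kks}
Knopova, V., Kulik, A., and Schilling, R.~L. (2020).
Construction and heat kernel estimates of general stable-like Markov processes.
arXiv:2005.08491.

\bibitem[K\"uhn and Schilling(2022)]{ks}
K\"uhn, F. and Schilling, R.~L. (2022).
Maximal inequalities and some applications.
arXiv:2204.04690.

\bibitem[Long and Qian(2013)]{lq}
Long, H. and Qian, L. (2013).
Nadaraya-Watson estimator for stochastic processes driven by stable L\'evy motions.
{\em Electronic Journal of Statistics}, 7:1387--1418.

\bibitem[Masuda(2007)]{masuda}
Masuda, H. (2007).
Ergodicity and exponential $\beta$-mixing bounds for multidimensional diffusions with jumps.
{\em Stochastic Processes and their Applications}, 117(1):35--56.

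\bibitem[Mies(2021)]{mies}
Mies, F. (2021).
Estimation of state-dependent jump activity and drift for Markovian semimartingales.
{\em Journal of Statistical Planning and Inference}, doi:10.1016/j.jspi.2020.04.009.
Statements and numbering refer to the accepted version, arXiv:1811.06351.

\bibitem[Picard and Savona(2011)]{ps}
Picard, J. and Savona, C. (2011).
Smoothness of the law of manifold-valued Markov processes with jumps.
arXiv:1106.4721.

\bibitem[Ueltzh\"ofer(2013)]{ueltz}
Ueltzh\"ofer, F.~A.~J. (2013).
On non-parametric estimation of the L\'evy kernel of Markov processes.
{\em Stochastic Processes and their Applications}, 123(10):3663--3709.

\end{thebibliography}

\end{document}
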